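\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\TorTor}{\ensuremath{\mathcal{T}\hspace{-.7ex}\mathit{or}}}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem*{MT}{Theorem}
\newtheorem*{LPT}{Larsen--Pink Theorem}
\newtheorem*{PT}{Product Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\labelenumi}{\arabic{enumi}.}

\begin{document}

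\title[A Kleiman--Bertini theorem over rings]{A Kleiman--Bertini theorem for sheaf tensor products over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a smooth group scheme $G$ over a noetherian ring $R$ acts
transitively on $X$, and that $\EE$ and $\FF$ are coherent sheaves on
$X$ which are Tor-independent over $R$.  We prove a local--global
principle for the existence of $g\in G(R)$ with
$\TorTor^X_i(\EE,g\FF)=0$ for all $i>0$.  Only finitely many maximal
ideals, all of finite index, can obstruct it.  The principle holds for
split simply connected semisimple groups over every noetherian ring.
Over a finitely generated ring, of any dimension and characteristic, it
holds for every simply connected semisimple group with strong
approximation.  This extends theorems of Miller--Speyer and Sierra, in
which $R$ is a field.
\end{abstract}

\maketitle

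Throughout, $R$ is a noetherian ring, $S=\Spec R$, and the $R$-schemes
we consider are separated and of finite type.  Group schemes are smooth
of constant relative dimension.  An action of $G$ on $X$ is
\emph{transitive} if $X$ is smooth over $R$ and each geometric fiber is
one orbit.  Coherent sheaves $\EE$ and $\FF$ on $X$ are
\emph{Tor-independent over $R$} if $\Tor^R_i(\EE_x,\FF_{x'})=0$ for all
$x,x'\in X$ and $i>0$; this holds if either is flat over $R$.  We call
$g\in G(R)$ \emph{transverse at} $s\in S$ if the sheaves
$\TorTor^X_i(\EE,g\FF)$ for $i>0$ have zero stalks at all points over
$s$, and \emph{transverse} if this holds for every $s$.  Here
$g\FF=g_*\FF$.  The same terms are used after a change of base ring.  A
subgroup of $G(R)$ has \emph{strong approximation} if it maps onto
$G(R/I)$ for every ideal $I$ of finite index.

Our result is the following.

\begin{MT}
Let $G$ act transitively on $X$, and let $\EE$ and $\FF$ be coherent
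sheaves on $X$ that are Tor-independent over $R$.
\begin{enumerate}
\item
There is a constructible set $U\subseteq G$, open and dense in every
fiber, such that each $g\in G(R)$ is transverse at every $s$ with
$g(s)\in U$.  The same $U$ works over every flat noetherian $R$-algebra.

\item
Assume that either
\begin{itemize}
\item[(a)] $G$ is split, semisimple, and simply connected; or
\item[(b)] $R$ is finitely generated over $\ZZ$, the group $G$ is a
closed subgroup of some $\SL_r$ whose fibers are semisimple and simply
connected except over finitely many closed points, and $G(R)$ has
strong approximation.
\end{itemize}
Suppose that for each maximal ideal $\mm$ some
$g_\mm\in G(\widehat R_\mm)$ is transverse at the closed point.  Then
there is $g\in G(R)$ such that
\[
  \TorTor^X_i(\EE,g\FF)=0\quad\text{for all } i>0,
\]
and $g$ can be chosen to agree with any finite number of the $g_\mm$ to
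any prescribed order.  Moreover, a suitable $g_\mm$ always exists for
all but finitely many $\mm$, and whenever $R/\mm$ is infinite.

\item
In case \textup{(b)}, let $\Sigma=\Sigma^{-1}\subseteq G(R)$ be a
finite set that contains $1$ and generates a subgroup with strong
approximation.  If all the $g_\mm$ exist, then the proportion of words
of length $L$ in $\Sigma$ that are transverse tends to a positive limit
as $L\to\infty$.
\end{enumerate}
\end{MT}

\begin{remark}
Some comments on the hypotheses are in order.
\begin{enumerate}
\item
Strong approximation is necessary for part~2, as one sees by taking
$\EE=0$.  Every semisimple group scheme over $R$ embeds in some $\SL_r$
\cite[Corollary~3.2]{Th}.  So part~2 determines exactly which simply
connected semisimple groups over finitely generated rings satisfy the
local--global principle with approximation.  We do not settle the case
of nonsplit groups over other noetherian rings.

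\item
The local conditions can fail.  On $\PP^2_\ZZ$, let $\FF$ be the
structure sheaf of a section, and let $\EE$ be the sum of the structure
sheaves of seven sections covering $\PP^2(\mathbb F_2)$.  Every
translate of the first section meets one of the seven, and
$\TorTor_1\ne0$ there.

\item
Part~2 cannot be proved by finding a section inside $U$.  On
$\PP^1_\ZZ$, take $\EE=\OO_0\oplus\OO_1\oplus\OO_\infty$ and
$\FF=\OO_\infty$.  Then $U$ has no $\mathbb F_2$-point, although
$g\in\SL_2(\ZZ)$ is transverse as soon as $g\infty\notin\{0,1,\infty\}$.

\item
Tor-independence over $R$ cannot be omitted.  Let $R=\mathbb Q[u,v]$
and $X=\PP^1_R$.  Using sections over the line $v=0$, take
$\EE=\OO_0\oplus\OO_\infty\oplus\OO_u$ and $\FF=\OO_\infty$.  Now $g$
is transverse only if the supports of $\EE$ and $g\FF$ are disjoint.
This can be arranged locally on $S$, but not globally.

\item
Transitivity can be weakened.  The Theorem holds for any action and any
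$\EE$, provided that $\FF$ is flat over $R$ and, on each geometric
fiber, has no higher $\TorTor$ against the orbit closures.  See
Lemma~\ref{universal}.
\end{enumerate}
\end{remark}

Over a field, part~1 is the theorem of Miller and Speyer \cite{MS}, a
homological form of Kleiman's theorem \cite{Kl}, and the version in the
last item of the Remark is due to Sierra \cite{Si}.  Applied to the
generic fiber over a domain, those theorems give vanishing only after
inverting an element of $R$ that depends on $g$.  Part~1 follows from
their method and a d\'evissage.  The main content of the Theorem is in
parts~2 and~3, where nothing is inverted.

Other general position results over rings are known.  Generic
translation over a semilocal principal ideal domain occurs in Levine's
moving lemma for cycles; see \cite{Xu}.  Poonen \cite{Po} and Gabber,
Liu, and Lorenzini \cite{GLL} find hypersurfaces in general position by
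letting the degree grow, whereas our parameter space $G$ is fixed.  For
rings of integers, part~2 comes down to avoiding a subset of
codimension two modulo every prime.  Ekedahl \cite{Ek} did this in
affine space.  Cao, Liang, and Xu \cite{CLX} treated quasi-split groups,
and Cao and Huang \cite{CH} treated isotropic groups and spin groups;
see also \cite{CHZ}.  Over a general base one has to exclude excess
intersection at primes of every height.  Propositions~\ref{affine}
and~\ref{sieve} do this.

As in \cite{MS}, there is a consequence for $K$-theory.  Suppose in
case~(a) that $R$ is regular with infinite residue fields, for example a
polynomial ring over the Witt vectors of $\overline{\mathbb F}_p$.  Then
a transverse $g$ always exists.  The one we construct is joined to $1$
by an affine line, so it acts trivially on the Grothendieck ring of $X$.
Hence $[\EE][\FF]$ is the class of the single sheaf $\EE\otimes g\FF$.

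\section*{Proof of part 1}

Fix a smooth $R$-scheme $P$ of relative dimension $N$ and a flat
morphism $\varphi:P\to G$.  Except in the proof of case~(a), we will
take $\varphi$ to be the identity of $G$.  Following \cite{MS}, put
$\Gamma=X\times_S P$, let $q:\Gamma\to P$ be the projection, and define
flat maps $p_1,p_2:\Gamma\to X$ by $p_1(x,y)=x$ and
$p_2(x,y)=\varphi(y)^{-1}x$.  Transitivity is used only in the next
lemma.

\begin{lemma}\label{universal}
We have $\TorTor_i^\Gamma(p_1^*\EE,p_2^*\FF)=0$ for $i>0$.
\end{lemma}
\begin{proof}
Since $X$ is flat over $R$, the pullbacks of $\EE$ and $\FF$ along the
two projections of $X\times_S X$ have the same higher Tor as $\EE$ and
$\FF$ have over $R$, namely none.  The map
$p_1\times p_2:\Gamma\to X\times_SX$ is flat on fibers over $S$ by
\cite[Lemma~1]{MS}, and hence flat \cite[11.3.10]{EGA}.  The lemma
follows by pulling back.  Under the hypotheses of item~5 of the Remark,
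$p_2^*\FF$ is $p_1$-flat on each fiber by \cite[Theorem~2.1]{Si}.  It is
flat over $R$, so it is $p_1$-flat by the same criterion, and the lemma
again follows.
\end{proof}

Set $\GG=p_1^*\EE\otimes p_2^*\FF$.  For $s\in S$, call a rational point
$y\in P(k(s))$ \emph{admissible} if $\depth\GG_z\ge N$ for every
$z\in\Gamma$ over $y$.  By convention, the zero module has infinite
depth and every sequence is regular on it.

\begin{prop}\label{criterion}
Let $b\in P(R)$, and let $\xi=(\xi_1,\dots,\xi_N)$ generate the ideal of
this section near $b(s)$.  Then $\varphi(b)$ is transverse at $s$ if and
only if $\xi$ is regular on $\GG_z$ for all $z$ over $b(s)$.  In that
case $b(s)$ is admissible.  Conversely, if $b(s)$ is admissible for all
$s\in S$, then $\varphi(b)$ is transverse.
\end{prop}
\begin{proof}
Put $g=\varphi(b)$ and let $\iota:X\to\Gamma$ be the base change of $b$.
The Koszul complex of $\xi$ is a resolution of an $R$-flat module by
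$R$-flat modules, so its pullback to $\Gamma$ resolves $\iota_*\OO_X$.
Since $p_1\iota=1$ and $p_2\iota=g^{-1}$, Lemma~\ref{universal} gives
$L\iota^*\GG=\EE\otimes^Lg\FF$.  Therefore
\[
  \TorTor^X_i(\EE,g\FF)_x\cong H_i(\xi;\GG_{\iota(x)}),
\]
which proves the first two assertions \cite[1.6.19]{BH}.  The grade of
$(\xi)$ on $\GG_{\iota(x)}$ is the least depth of a localization at a
prime containing $\xi$ \cite[1.2.10]{BH}.  These primes are points of
$\iota(X)$.  If all values of $b$ are admissible, the grade is thus at
least $N$, and the higher Koszul homology vanishes \cite[1.6.17]{BH}.
\end{proof}

Base change to $\widehat R_\mm$ does not alter the depths of stalks over
$\mm$.  So if $b_\mm\in P(\widehat R_\mm)$ and $\varphi(b_\mm)$ is
transverse at the closed point, then the reduction of $b_\mm$ is
admissible.

\begin{prop}\label{strata}
There is a finite set $\TT$ of integral locally closed subschemes of $P$
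with the following property.  If $z\in\Gamma$ lies over $y\in P$, and a
sequence in the maximal ideal of $\OO_{P,y}$ is regular on $\OO_{T,y}$
for every $T\in\TT$ containing $y$, then it is regular on $\GG_z$.  We
may require that each $T\in\TT$ either
\begin{itemize}
\item[(i)] is open in $P\times_SS'$ for a closed subscheme
$S'\subseteq S$, or
\item[(ii)] lies in a locally closed set $W_T\subseteq P$ whose fibers
over $S$ are closed in those of $P$ and have dimension less than $N$.
\end{itemize}
If $R$ is finitely generated, we may also require each $T$ to be regular.
\end{prop}
\begin{proof}
Every integral subscheme $T$ of $P$ meets the extra requirements after
shrinking.  Indeed, let $S'$ be the reduced closure of its image.  If
the generic fiber of $T\to S'$ has dimension $N$, then (i) holds on a
dense open set.  Otherwise $\overline T$ has fibers of dimension less
than $N$ over a dense open subset of $S'$, which gives (ii).  Finitely
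generated domains are generically regular.

Work over a member $\Spec A$ of a finite affine cover of $P$.  We prove
the statement for every coherent sheaf $\MM$ in place of $\GG$, by
noetherian induction on an ideal $J\subseteq A$ that kills $\MM$.  It
is stable under extensions, so we may assume that $J$ is prime.  By
generic flatness \cite[6.9.1]{EGA}, there is $f\notin J$ such that $\MM$
is flat over $T=\Spec(A/J)_f$, and $T$ may be taken as small as we like.
This $T$ takes care of the points where $f\ne0$.  The $f$-power torsion
of $\MM$ is killed by a larger ideal, so we may assume that $f$ is a
nonzerodivisor on $\MM$.  At a point where $f=0$, a sequence that is
regular on $\MM/f\MM$ is regular on $\MM$, because regular sequences in
a noetherian local ring can be permuted.  Induction applies to
$\MM/f\MM$.
\end{proof}

Let $U\subseteq P$ be the complement of the sets $W_T$.  The equations
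of a section form a regular sequence on each $T$ of type~(i).  So
Propositions~\ref{criterion} and~\ref{strata} give part~1 over $R$.  The
exact sequences, flatness, and nonzerodivisors in the last proof survive
flat base change, which gives the rest of part~1.  \qed

\medskip
For a rational point $y$, applying Proposition~\ref{strata} to a
regular sequence on $\bigoplus_{T\ni y}\OO_{T,y}$ shows that
\begin{equation}\label{depths}
  y\text{ is admissible if }\depth\OO_{T,y}\ge N
  \text{ for all }T\in\TT\text{ containing }y.
\end{equation}
In particular, rational points of $U$ are admissible.

We can also prove the last sentence of part~2 at once.  By part~1 and
Hensel's lemma, $g_\mm$ exists if $U$ has a point over $k=R/\mm$.  For
infinite $k$ it does, since $G(k)$ is Zariski dense.  For large finite
$k$ it does as well: $|G(k)|\ge(|k|-1)^N$, while the fibers of the $W_T$
have bounded degree and so have $O(|k|^{N-1})$ rational points.
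Finally, a noetherian ring has only finitely many maximal ideals of a
given index $c$.  Indeed, they contain all elements $x^c-x$, and the
quotient by these elements has dimension zero.

\section*{Proof of part 2 for split groups}

We replace $G$ by an affine space and choose one coordinate at a time.
The use of repeated products to gain flatness in the next lemma is
borrowed from work of Glazer and Hendel.

\begin{lemma}\label{param}
In case \textup{(a)} there is a flat morphism $\varphi:\Af^N_R\to G$,
for some $N\geq1$, that is surjective on $A$-points for every local
$R$-algebra $A$.
\end{lemma}
\begin{proof}
We may assume that $G$ has relative dimension $d>0$.  The translates of
the big cell by Weyl group representatives form an open cover of $G$, so
each $A$-point lies in one of them.  The representatives are products of
root elements.  The maximal torus is the product of the simple coroots,
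and each value of a coroot is a product of six root elements.  Thus
every element of $G(A)$ is a product of boundedly many root elements.
Multiplying out enough copies of all the root subgroups gives a map
$\varphi_0:\Af^n_R\to G$ that is surjective on $A$-points.

Let $\varphi(u_1,\dots,u_d)=\varphi_0(u_1)\cdots\varphi_0(u_d)$.  Over a
geometric point of $S$, choose a dense open $V\subseteq\Af^n$ on which
$\varphi_0$ has fibers of dimension $n-d$.  In any fiber of $\varphi$,
the part where some $u_i$ lies in $V$ has dimension at most $dn-d$.  So
does the remaining part, which lies in $(\Af^n\smallsetminus V)^d$.
Hence $\varphi$ is flat on geometric fibers \cite[15.4.2]{EGA}, and
therefore flat.
\end{proof}

\begin{prop}\label{affine}
Let $P=\Af^N_R$, and suppose that there is an admissible point over
each maximal ideal.  Let $R/I$ be artinian, and let $a\in R^N$ have
admissible values on $V(I)$.  Then some $b\equiv a\pmod I$ has
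admissible values on all of $S$.
\end{prop}
\begin{proof}
There is an integer $e$ such that, in every fiber, a nonzero polynomial
of degree less than $e$ vanishes on the complement of $U$.  After
Nagata's change of variables $x_i\mapsto x_i+x_N^{e^i}$ for $i<N$, each
of these polynomials is, up to a scalar, monic in $x_N$ of degree less
than $e^N$.  So if $|R/\mm|\ge e^N$, any values of $x_1,\dots,x_{N-1}$
in $R/\mm$ extend to an admissible point.  There are finitely many other
maximal ideals.  Shrinking $I$ and adjusting $a$ by the Chinese
remainder theorem, we may assume that they lie in $V(I)$.

We choose $b_1,\dots,b_N$ in turn, while enlarging a finite set $Z$ of
maximal ideals that starts as $V(I)$.  At step $j$, consider the
finitely many associated points of
\[
  \GG_j=\GG/(x_1-b_1,\dots,x_{j-1}-b_{j-1})\GG.
\]
Add to $Z$ every prime of finite index that lies under one of them.
Require $b_j\equiv a_j\pmod I$.  If $j=N$, also prescribe $b_N$ modulo
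each $\mm\in Z\smallsetminus V(I)$ so that $b(\mm)$ is admissible.  The
allowed values of $b_j$ form a coset of an ideal $I'$ with
$V(I')\subseteq Z$.

For an associated point over a prime $\pp\notin Z$, the function
$x_j-b_j$ vanishes there for at most one class of $b_j$ modulo $\pp$.
The group $I'/(I'\cap\pp)$ is infinite, being a nonzero ideal of the
infinite domain $R/\pp$.  No group is a finite union of cosets of
subgroups of infinite index \cite{Ne}.  So some allowed $b_j$ makes
$x_j-b_j$ a nonzerodivisor on $\GG_j$ away from the fibers over $Z$.

In the end, $b(s)$ is admissible for $s\notin Z$ because we have found a
regular sequence of length $N$, and for $s\in Z$ by construction.
\end{proof}

To prove case~(a), use Lemma~\ref{param} to lift each $g_\mm$ to a point
of $\Af^N(\widehat R_\mm)$.  These lifts have admissible reductions.
Approximate the prescribed ones by $a\in R^N$, take $b$ from
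Proposition~\ref{affine}, and put $g=\varphi(b)$.  Then $g$ is
transverse by Proposition~\ref{criterion}.  \qed

\section*{Proof of parts 2 and 3 over finitely generated rings}

Assume (b) and take $P=G$.  If $N=0$ then every point is admissible, so
assume $N\ge1$.  There may be no affine lines in $G$, and we use random
words instead.  Constants $C$ and implied constants may depend on
$R$, on $G\subseteq\SL_r$, and on the generators chosen below, but not
on a point of $S$.

Degrees on fibers of $G$ are measured in the matrix entries, so they are
invariant under translation.  We use the following forms of B\'ezout's
inequality \cite{He}.  The degrees of the components of an intersection
of two varieties sum to at most the product of their degrees.  For a set
cut out by equations of degree at most $D\ge2$, this sum is $D^{O(1)}$.
A variety of degree $D$ is cut out by equations of degree at most $D$,
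and it has at most $D|k|^{\dim}$ points over a finite field $k$.  In
particular, if $k=R/\mm$ has more than $CD$ elements, a polynomial of
degree $D$ that vanishes on $G(k)$ vanishes on $G_{\bar k}$.

When $k=R/\mm$ is big enough, $G(k)$ is perfect and its center has
bounded order.  The quotient by the center is a product of at most $N$
simple groups $\Lambda_i$ of Lie type, each of order at least $|k|$.
Every projection of $G_{\bar k}$ onto an adjoint simple factor induces
one of the quotient maps $G(k)\to\Lambda_i$.  For each $i$ fix such a
projection $\pi_i:G_{\bar k}\to A_i$, where $A_i$ is a Chevalley group
in its adjoint representation.  The $\pi_i$ have bounded degree, since
semisimple group schemes split \'etale locally.  We quote two theorems
about these groups.

\begin{LPT}[{\cite[Theorem~0.5]{LP}}]
For each simple root system there is $D$ with the following property.
Let $A$ be the adjoint group over an algebraically closed field of
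positive characteristic, and let $\Delta\subset A$ be a finite subgroup
on which no nonzero function of degree at most $D$ vanishes.  Then
$[A^\psi,A^\psi]\subseteq\Delta\subseteq A^\psi$ for the fixed group
$A^\psi$ of some isogeny $\psi:A\to A$.
\end{LPT}

\begin{PT}[\cite{PS,BGT}]
If $B$ generates a finite simple group $\Lambda$ of Lie type, then
$B^3=\Lambda$ or $|B^3|\ge|B|^{1+\epsilon}$, where $\epsilon>0$ depends
only on the rank.
\end{PT}

The group $G(R)$ need not be finitely generated.  The next lemma, which
is in the spirit of the approximation theorems of Weisfeiler and Pink,
makes up for this.

\begin{lemma}\label{generate}
Some finite set $\Sigma\subseteq G(R)$ generates $G(R/\mm)$ for every
$\mm$.
\end{lemma}
\begin{proof}
We may ignore finitely many $\mm$, so let $k=R/\mm$ be big, of
characteristic $p$.  A \emph{relation} is an equation
$f(g,g^{(p^e)})=0$, where $f$ is a polynomial over $\bar k$ of degree at
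most a large constant $D_0$, and $g^{(p^e)}$ is the entrywise $p^e$th
power for some $e\ge0$.  Triples consisting of two points $x,x'$ of $S$
and a polynomial $f$ of degree at most $D_0$ are parametrized by an
affine scheme of finite type over $\ZZ$.  Each $g\in G(R)$ gives a
function $f(g(x),g(x'))$ on it.  Choose a finite set $\Sigma$ whose
functions generate the ideal generated by all of these.  Taking $x'$ to
be a Frobenius conjugate of $x$, we see that any relation satisfied by
the subgroup $\Delta\subseteq G(k)$ generated by $\Sigma$ is satisfied
by all of $G(k)$.

An isogeny $\psi:A_i\to A_j$ is a power of Frobenius followed by an
isomorphism, possibly composed with an exceptional isogeny in
characteristic $2$ or $3$.  So, for suitable $D_0$, the identity
$\psi\pi_i(g)=\pi_j(g)$ is a system of relations.  Relations not
involving $g^{(p^e)}$ show that the Larsen--Pink Theorem applies to
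$\pi_i(\Delta)$.  For the resulting $\psi$, the identity
$\psi\pi_i=\pi_i$ holds on $\Delta$, hence on $G(k)$.  Thus
$\Lambda_i\subseteq[A_i^\psi,A_i^\psi]\subseteq\pi_i(\Delta)$.

If $\Delta$ did not map onto $\prod\Lambda_i$, Goursat's lemma would
give $i\ne j$ and an isomorphism $\psi:\Lambda_i\to\Lambda_j$ with
$\psi\pi_i=\pi_j$ on $\Delta$.  Over big fields every such isomorphism
is induced by an isogeny, by the description of the isomorphisms and
automorphisms of groups of Lie type \cite[Sections 2.2 and 2.5]{GLS}.
The identity would then hold on $G(k)$, which is absurd.  So $\Delta$
and the center generate the perfect group $G(k)$, and $\Delta=G(k)$.
\end{proof}

Fix such a set $\Sigma$, with $1\in\Sigma=\Sigma^{-1}$; for part~3 take
the given one.  By the Product Theorem, the image of $\Sigma^\rho$ in
$\Lambda_i$ has at least $\min(M,|\Lambda_i|)$ elements once
$\rho\ge(C\log M)^C$, for any $M\ge2$.  The same theorem bounds the
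diameter of $\Lambda_i$ for every generating set.  Applying Schreier's
lemma along a normal series of bounded length shows that $G(k)$ has
diameter at most $(C\log|k|)^C$.  The next proof begins with the
argument of Masser and W\"ustholz for zero estimates.

\begin{lemma}\label{escape}
Let $D\ge2$, and let $k=R/\mm$ have more than $D^C$ elements.  A
polynomial $f$ of degree at most $D$ that is nonzero on $G_{\bar k}$ is
nonzero at some word of length at most $(C\log D)^C$.
\end{lemma}
\begin{proof}
Suppose that $f$ vanishes on $\Sigma^{N\rho}$, where $\rho>N$.  For
$0\le i\le N$, let
\[
  Z_i=\{g\in G_{\bar k}: f(wg)=0\text{ for all }w\in\Sigma^{i\rho}\}.
\]
These sets decrease, contain $1$, and have dimension less than $N$.  So
$\dim Z_i=\dim Z_{i+1}$ for some $i$.  Let $V$ be a component of
$Z_{i+1}$ of this dimension.  Its translates by $\Sigma^\rho$ are
components of $Z_i$.  Hence there are $D^{O(1)}$ of them, and
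$\deg V\le D^{O(1)}$.

Let $K_j$ be the subgroup stabilizing each $wV$ for $w\in\Sigma^j$.  It
is cut out by equations of degree $D^{O(1)}$, and $\dim K_0\le\dim V<N$.
For some $j<N$ the identity components of $K_j$ and
$K_{j+1}=\bigcap_{\sigma\in\Sigma}\sigma K_j\sigma^{-1}$ agree.  Then
$K_j^\circ$ is normalized by $\Sigma$, hence by $G(k)$.  Its normalizer
is also cut out by equations of degree $D^{O(1)}$, so $K_j^\circ$ is
normal in $G_{\bar k}$.  It is therefore killed by the projection to
some adjoint simple factor.

The words in $\Sigma^{\rho-N}$ move the tuple $(wV)_{w\in\Sigma^j}$ to
$D^{O(1)}$ tuples, and $K_j$ has $D^{O(1)}$ components.  So the image of
$\Sigma^{\rho-N}$ in one of the groups $\Lambda_i$ has $D^{O(1)}$
elements.  By the Product Theorem, $\rho$ is bounded by a power of
$C\log D$.
\end{proof}

Let $w_\lambda$ denote a product of $\lambda$ independent uniform
elements of $\Sigma$.  Given $L$, put $\ell=\lceil\sqrt L\rceil$, and
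call $s\in S$ \emph{large} if $|k(s)|>\exp(\log^2L)$.  All nonclosed
points are large.  The next proof combines Nash's truncation argument,
as used by Coulhon and Saloff-Coste, with a decoupling argument of the
kind used by Becker and Breuillard for random walks on algebraic groups.

\begin{prop}\label{walk}
Fix $a\geq1$.  The following hold for all sufficiently big $L$.
\begin{itemize}
\item[(i)] If $\mm$ is not large, then $w_L$ takes each value in
$G(R/\mm)$ with probability at most $2/|G(R/\mm)|$.
\item[(ii)] If $s$ is large, $k'$ is an extension of $k(s)$, and $f$ is
a polynomial of degree at most $L^a$ that is nonzero on $G_{k'}$, then
$\Pr(f(w_\ell)=0)\le L^{-a}$.
\end{itemize}
\end{prop}
\begin{proof}
Let $u$ be a real function on a finite set on which $G(k)$ acts, and let
$u'$ be the average of the $\sigma u$ for $\sigma\in\Sigma$.  For
$w\in\Sigma^\rho$, the Euclidean norms satisfy
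\begin{equation}\label{contract}
  \|u'\|^2=\|u\|^2-\frac1{2|\Sigma|^2}\sum_{\sigma,\sigma'}
  \|\sigma u-\sigma'u\|^2\le\|u\|^2-\frac{\|wu-u\|^2}{(|\Sigma|\rho)^2}.
\end{equation}
If $u$ has mean zero on $G(k)$, then $\|wu-u\|^2$ has average $2\|u\|^2$
over $w\in G(k)$.  In (i), both the diameter of $G(k)$ and $\log|G(k)|$
are bounded by a power of $\log L$.  So (i) follows by
applying~\eqref{contract} $L$ times.

For (ii), expanding $f$ in a basis of $k'$ reduces us to $k'=k(s)$.  If
$s$ is not closed, clear denominators and specialize to a large closed
point at which $f$ stays nonzero on the fiber.  Thus we may assume that
$k=k(s)$ is finite.

Fix $c$, put $M=L^c$ and $\ell_0=\lceil L^{1/3}\rceil$, and let
$V\subsetneq G_{\bar k}$ be irreducible of degree at most $M$.  We claim
that independent copies $\alpha,\alpha'$ of $w_{\ell_0}$ satisfy
\begin{equation}\label{collide}
  \Pr(\alpha V=\alpha'V)\le4/M.
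\end{equation}
Let $u$ be a probability distribution on the $G(k)$-translates of $V$
with $\|u\|^2\ge4/M$.  The function $v=\max(u-1/M,0)$ is supported on at
most $M$ translates, and $\|v\|^2\ge\|u\|^2-2/M\ge\|u\|^2/2$.  The
elements that fail to move this support off itself lie in $M^2$
two-sided translates of $V$.  By Lemma~\ref{escape} with $D=M^3$, some
word $w$ of length $(\log L)^{O(1)}$ does move it off itself.  Then
$\|wu-u\|^2\ge\|wv-v\|^2\ge\|u\|^2$.  By~\eqref{contract}, the squared
norm of the distribution of $w_\lambda V$ never increases, and falls
below $4/M$ within $\ell_0$ steps.  This is~\eqref{collide}.

Next we show by induction on $e<N$ that, for every $c$ and big $L$, each
such $V$ of dimension at most $e$ contains $w_{(e+1)\ell_0}$ with
probability at most $L^{-c}$.  Write this word as $\alpha^{-1}\beta$,
with $\beta$ of length $e\ell_0$.  By Cauchy--Schwarz,
\[
  \Pr(\beta\in\alpha V)^2\le\Pr(\beta\in\alpha V\cap\alpha'V).
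\]
If $\alpha V\ne\alpha'V$, the intersection has at most $L^{2c}$
components, each of degree at most $L^{2c}$ and dimension less than $e$;
it is empty if $e=0$.  So the claim follows from~\eqref{collide} and the
induction hypothesis, both used with a bigger $c$.  Finally, apply the
claim to the $O(L^a)$ components of $f=0$.  The extra $\ell-N\ell_0$
steps only translate these components.
\end{proof}

We now need a measure of size that works in all characteristics.  Fix
generators of the ring $R$.  Together with the matrix entries they embed
$G$ in some $\Af^m_\ZZ$.  An integer polynomial has \emph{size} at most
$t$ if its degree is at most $t$ and the absolute values of its
coefficients sum to at most $2^t$.  Sizes are subadditive under
products, and a sum of $\nu$ terms of size at most $t$ has size at most
$t+\log_2\nu$.  The entries of a word of length at most $L$ have size
$O(L)$.

For a closed subscheme $T\subseteq\Af^m_\ZZ$, let $2^{H_T(t)}$ be the
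number of functions on $T$ given by polynomials of size at most $t$.
Then $H_T(t)\le Ct^{m+1}$ for $t\geq1$.  The \emph{complexity} of an
integral $T$ is $\sup_{t\ge1}H_T(t)/t^{\dim T}$.  Here and below,
dimension means Krull dimension.  Recall that
$\dim\overline{\{y\}}+\dim\OO_{T,y}=\dim T$ for $y$ in an integral $T$.

\begin{lemma}\label{count}
Let $t,h\ge1$, and consider closed subschemes of $\Af^m_\ZZ$.
\begin{itemize}
\item[(i)] Let $V_1,\dots,V_\nu\subseteq T$ be integral.  Suppose that
for each $j$ some $f_j$ of size at most $h$ vanishes on $V_i$ exactly
when $i\ne j$.  Then
$\sum_jt^{\dim V_j}\le C\,H_T(t+h+\log_2\nu)$.
\item[(ii)] Let $T$ be integral of dimension $n$ and complexity at most
$\delta$, and let $f$ of size at most $h$ be nonzero on $T$.  Then
$T\cap V(f)$ has at most $C\delta h$ components, each of dimension $n-1$
and complexity at most $C\delta h$.
\end{itemize}
In particular, every integral $T$ has finite complexity.
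\end{lemma}
\begin{proof}
Every integral $V$ satisfies $t^{\dim V}\le C\,H_V(t)$.  For bounded $t$
this holds because $H_V(t)\ge1$.  For big $t$ in characteristic $p$,
count polynomials with coefficients $0$ and $1$ in $\dim V$
algebraically independent coordinates.  In characteristic zero, use
$\dim V-1$ such coordinates and coefficients between $0$ and $2^{t/2}$.
Now let $c_j$ run through polynomials of size at most $t$ representing
the distinct functions on $V_j$.  The sums $\sum c_jf_j$ are distinct on
$T$, which proves (i).

In (ii), put $Z=T\cap V(f)$, and let the $c_i$ run through such
representatives for $Z$.  The sums $\sum_{0\le i<t/h}c_if^i$ have size
at most $3t$, and they are distinct in the domain $\OO(T)$.  Hence
\[
  H_Z(t)\le(h/t)H_T(3t)\le3^n\delta h\,t^{n-1}.
\]
The components of $Z$ have dimension $n-1$, so this bounds their
complexity.  To bound their number, apply (i) to them, with any
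polynomials $f_j$ that separate them, and let $t\to\infty$.  The last
assertion follows by applying (ii) repeatedly, starting from
$\Af^m_\ZZ$.
\end{proof}

Let $T\subseteq G$ be integral and closed.  Say that $g\in G(R)$ has
\emph{excess} with $T$ if, for some large $s$, the point $y=g(s)$ lies
in $T$ and $\dim\OO_{T,y}<N$.  The next proposition is the main step.
Its proof sets an auxiliary polynomial, found as in Siegel's lemma,
against a zero estimate.  The zero estimate uses the sample compression
argument of Littlestone and Warmuth.

\begin{prop}\label{sieve}
Fix integers $n\ge0$ and $a\ge1$, and let $L$ be sufficiently big.  If
$T$ has dimension $n$ and complexity at most $L^a$, and
$(n+1)\ell\le\lambda\le L$, then $w_\lambda$ has excess with $T$ with
probability at most $L^{-a}$.
\end{prop}
\begin{proof}
We use induction on $n$, for all $a$ at once.  Suppose that the
probability $\varepsilon$ exceeds $L^{-a}$.  Put
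\[
  D=L^{2a+2N},\qquad h=DL^2,\qquad
  \nu=\Bigl\lfloor\tfrac13\tbinom{D+N}N\Bigr\rfloor.
\]
Take independent random words $\alpha$ of length $\ell$ and
$\beta_1,\dots,\beta_\nu$ of length $\lambda-\ell$.  Let $J$ be the set
of $j$ for which $\alpha\beta_j$ has excess with $T$.  For $j\in J$, let
$y_j\in T$ be a point witnessing this, chosen as a function of
$\alpha\beta_j$.  Let $\Omega$ be the event that every polynomial of
size at most $h$ vanishing at all the $y_j$ vanishes on $T$.  We will
show that
\begin{equation}\label{clash}
  \varepsilon/4\le\Pr(\Omega)\le L^{-a-1},
\end{equation}
which is a contradiction.

For the upper bound, let $\tau$ be the generic point of $T$, let $\eta$
be its image in $S$, and let $S'$ be the reduced closure of $\eta$.
Since $\varepsilon>0$, there is a large point in $S'$, so $\eta$ is
large.  Define $H_{S'}$ using the generators of $R$ alone.  Choose $N$
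matrix entries that are algebraically independent on the fiber $G_\eta$.
Consider polynomials of degree at most $D$ in these entries, whose
coefficients are functions on $S'$ of size at most $t$.  There are at
least $2^{3\nu H_{S'}(t)}$ of them.  Their values at the $\beta_j$ are
functions on $S'$ of size at most $t+v$, where $v=CDL$.  Since
$1\le H_{S'}(t)\le Ct^{m+1}$, some $t=iv$ with $1\le i\le\sqrt L$
satisfies $H_{S'}(t+v)\le2H_{S'}(t)$.  For this $t$, two of our
polynomials take the same values at all the $\beta_j$.

Their difference $f$ is nonzero on $G_\eta$, vanishes on each
$\beta_j(S')$, and does not depend on $\alpha$.  The polynomial
$x\mapsto f(\alpha^{-1}x)$ has size $O(DL^{3/2})$, hence at most $h$,
and it vanishes at every $y_j$.  So $\Omega$ implies
$f(\alpha^{-1}\tau)=0$.  Proposition~\ref{walk}(ii), applied to
$x\mapsto f(x\tau)$ over $k(\tau)$, gives the upper bound
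in~\eqref{clash}.

For the lower bound, note that with probability at least
$\varepsilon/2$ the word $\alpha$ satisfies
$\Pr(j\in J\mid\alpha)\ge\varepsilon/2$.  Fix such an $\alpha$.  It is
enough to show that $\Omega$ now has probability at least $1/2$.

For $J_0\subseteq J$, let $I(J_0)$ be the set of polynomials of size at
most $h$ that vanish at $y_j$ for all $j\in J_0$.  If $J_0$ is minimal
subject to $I(J_0)=I(J)$, then the closures of these $y_j$ satisfy the
hypothesis of Lemma~\ref{count}(i).  Each has dimension at least
$n-N+1$, by the definition of excess.  Taking $t=h$ in that lemma gives
\[
  |J_0|\le\nu_0:=CL^ah^{N-1}.
\]

Now fix any set $J_0$ of at most $\nu_0$ indices, and condition on the
$\beta_j$ for $j\in J_0$.  If $J_0\subseteq J$ and $I(J_0)$ has an
element that is nonzero on $T$, choose one and call it $\Phi$.  By
Lemma~\ref{count}(ii), the components $T'$ of $T\cap V(\Phi)$ have
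dimension $n-1$, and their number and complexity are bounded by a fixed
power of $L$.  There are none if $n=0$.  Translation by $\alpha^{-1}$
multiplies sizes by $O(L)$, and hence complexities by $O(L^n)$.  If
$j\in J$ and $\Phi(y_j)=0$, then $\beta_j$ has excess with some
$\alpha^{-1}T'$.  For $j\notin J_0$, induction with a bigger $a$ shows
that this has probability at most $\varepsilon/4$.  So, independently
for each $j\notin J_0$, there is probability at least $\varepsilon/4$
that $j\in J$ and $\Phi(y_j)\ne0$.

If $\Omega$ fails, then for some such $J_0$ the polynomial $\Phi$ is
defined and lies in $I(J)$.  The probability of this is at most
\[
  (\nu+1)^{\nu_0}(1-\varepsilon/4)^{\nu-\nu_0}.
\]
Our choice of $D$ gives $\varepsilon\nu\ge L^2\nu_0/C$, while $\log\nu$
is bounded by a fixed multiple of $\log L$.  So this probability tends
to $0$, which proves~\eqref{clash}.
\end{proof}

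It remains to combine the estimates.  Take $\TT$ as in
Proposition~\ref{strata}, with every $T$ regular.  By~\eqref{depths}, an
inadmissible point $y$ lies on some $T\in\TT$ with $\dim\OO_{T,y}<N$.
Let $\delta_\mm$ be the proportion of admissible points in $G(R/\mm)$.
The existence of $g_\mm$ gives $\delta_\mm>0$.  An inadmissible point
over $\mm$ is a closed point of some $T$ of dimension less than $N$, and
the sum of $|k(y)|^{-N}$ over the closed points of such a scheme
converges \cite{Se}.  Since $|G(k)|\ge(|k|-1)^N$, we conclude that
$\sum_\mm(1-\delta_\mm)<\infty$ and $\prod_\mm\delta_\mm>0$.

Let $I_0$ be the ideal of finite index modulo which $g$ is prescribed,
and put $\kappa=|G(R/I_0)|^{-1}\prod_\mm\delta_\mm$.  Choose a finite
set $Z\supseteq V(I_0)$ of maximal ideals with
$\sum_{\mm\notin Z}(1-\delta_\mm)<\kappa/4$, and let $I$ be the
intersection of $I_0$ with the members of $Z$.  By strong approximation,
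$G(R/I)$ has a set of representatives in $G(R)$.  Let $g_0$ be uniform
in this finite set and independent of $w_L$, and put $g=g_0w_L$.

As $g$ is uniform modulo $I$, with probability at least $\kappa$ it has
the prescribed value modulo $I_0$ and is admissible on $Z$.  By
Proposition~\ref{walk}(i), the probability that it is inadmissible at
some $\mm\notin Z$ that is not large is less than $\kappa/2$.  By
Proposition~\ref{sieve}, applied to the finitely many schemes
$g_0^{-1}\overline T$, the probability that it is inadmissible at some
large point tends to $0$.  So for big $L$ some $g$ satisfies the
congruence and has only admissible values.  It is transverse by
Proposition~\ref{criterion}.  This proves part~2.

In part~3, the word $w_L$ itself becomes equidistributed modulo every
ideal of finite index.  The same estimates with $g_0=1$ show that, for
any finite $Z$, the probability that $w_L$ is transverse differs from
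$\prod_{\mm\in Z}\delta_\mm$ by at most
$2\sum_{\mm\notin Z}(1-\delta_\mm)+o(1)$.  It therefore tends to
$\prod_\mm\delta_\mm>0$.  \qed

\end{document}
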